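\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\newcommand{\LL}{\mathcal{L}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\tK}{\widetilde{K}}
\newcommand{\br}{\bar\rho}
\newcommand{\bk}{\bar\kappa}
\newcommand{\ii}{\mathrm{i}}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title[Koornwinder moments and colored Motzkin paths]
{A formula for Koornwinder moments and enumeration of colored Motzkin paths}
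\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Corteel, Stanley, Stanton and Williams expressed the Askey-Wilson moments as
sums over staircase tableaux. We give a combinatorial formula for their
multivariate analogues, the Koornwinder moments at $t=q$, for every partition
and with all six parameters $\alpha,\beta,\gamma,\delta,\xi,q$ general. It is a
sum over nonintersecting colored Motzkin paths, and it is free of subtraction
after a change of the variables $\alpha,\gamma$. Rains conjectured that the
numerators of these moments have nonnegative coefficients. Our formula shows
that they have nonnegative coefficients in $\beta,\delta,\xi$ for all real
$\alpha,\gamma,q\geq 0$. We also prove the conjecture for every partition when
$q=0$, when $q=1$, and when $\xi=0$, the other five parameters being general.
The full conjecture remains open.

\noindent
[Keywords: Koornwinder moments, Askey-Wilson polynomials, asymmetric exclusion
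process, Motzkin paths, total positivity]
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

In \cite{CSSW}, Corteel, Stanley, Stanton and Williams showed that each moment
of the Askey-Wilson polynomials is a specialization of the fugacity partition
function of the asymmetric exclusion process (ASEP), and hence a sum over the
staircase tableaux of \cite{CW11}. These moments belong to a larger family
indexed by partitions, the \emph{Koornwinder moments} \cite{CW18}. For general
parameters, positive combinatorial formulas have been found only when the
partition is a single row \cite{CMW} or a single column \cite{CKK}. Here we give
a formula for every partition, and we apply it, along with two related
constructions, to a positivity conjecture of Rains.

We begin with the one-variable moments. We use the notation
$(z;q)_n=\prod_{j<n}(1-zq^j)$, $[k]=1+q+\dots+q^{k-1}$ and
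$[k]!=[1][2]\cdots[k]$. The Askey-Wilson weight \cite{AW} on
$0\le\theta\le\pi$ is
\[
\Delta(\theta;a,b,c,d)=\mathrm{const}\cdot
\frac{(e^{2\ii\theta};q)_\infty(e^{-2\ii\theta};q)_\infty}
{\prod_{s\in\{a,b,c,d\}}(se^{\ii\theta};q)_\infty(se^{-\ii\theta};q)_\infty},
\]
normalized to have mass $1$. This makes sense when the parameters have modulus
less than $1$. The moments are rational functions of the parameters, and we
treat them as such. The ASEP parameters $\alpha,\beta,\gamma,\delta$ are tied to
$a,b,c,d$ by the identities
\begin{equation}\label{params}
\begin{aligned}
\alpha(1-az)(1-cz)&=(1+z)(\alpha-\gamma z)-(1-q)z,\\
\beta(1-bz)(1-dz)&=(1+z)(\beta-\delta z)-(1-q)z.
\end{aligned}
\end{equation}
We write $\xi$ for the fugacity, which is called $y$ in \cite{CSSW}.

\begin{definition}\label{def:L}
Put $x=(1+\xi+2\sqrt{\xi}\cos\theta)/(1-q)$. For a polynomial $F(x)$, let
\[
\LL(F)=\int_0^\pi F(x)\,
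\Delta\bigl(\theta;a/\sqrt\xi,\,b\sqrt\xi,\,c/\sqrt\xi,\,d\sqrt\xi\bigr)\,d\theta .
\]
\end{definition}

\begin{theorem}\cite[Section 2]{CSSW}\label{thm:CSSW}
Let $Z_n=Z_n(\xi;\alpha,\beta,\gamma,\delta;q)$ be the generating polynomial of
staircase tableaux of size $n$. Then
\[
\LL(x^n)\prod_{j=0}^{n-1}(\alpha\beta-\gamma\delta q^j)=Z_n.
\]
\end{theorem}

When $\xi=-1$, the variable $x$ is a constant multiple of $\cos\theta$, and one
obtains the formula for the Askey-Wilson moments in \cite[Theorem 1.11]{CSSW}.

Next we turn to several variables. A partition
$\lambda=(\lambda_1,\dots,\lambda_m)$ may have parts equal to $0$, and the
number $m$ is part of the data.

\begin{definition}
Let $P_k(x)$ be the monic orthogonal polynomials for $\LL$, and write
$x^n=\sum_k\sigma_{n,k}P_k(x)$. For partitions $\mu\subseteq\lambda$ with $m$
parts, let
\[
K_{\lambda,\mu}=\det(\sigma_{\lambda_i+m-i,\;\mu_j+m-j})_{i,j=1}^m .
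\]
The \emph{Koornwinder moment} is $K_\lambda=K_{\lambda,(0,\dots,0)}$, and its
\emph{numerator} is
\[
\tK_\lambda=K_\lambda\prod_{i=1}^m\prod_{j=1}^{\lambda_i}
(\alpha\beta-\gamma\delta q^{2m-2-i+j}).
\]
\end{definition}

Corteel and Williams \cite{CW18} showed that $K_\lambda$ is the average of the
Schur polynomial $s_\lambda(x_1,\dots,x_m)$ against the Koornwinder density at
$t=q$. The product above is the minimal denominator of $K_\lambda$
\cite[Proposition 6.4]{CKKLLS}; in particular $\tK_\lambda$ is a polynomial in
$\alpha,\beta,\gamma,\delta,\xi,q$. Theorem \ref{thm:CSSW} says that
$\tK_{(n)}=Z_n$.

\begin{conjecture}[Rains; see \cite{CW18,CKKLLS}]\label{conj}
The coefficients of $\tK_\lambda$ are nonnegative integers.
\end{conjecture}

Corteel, Mandelshtam and Williams \cite{CMW} proved this for one row, and Cho,
Kim and Kim \cite{CKK} for one column; see also \cite{Kim} for partial results
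when $\gamma=\delta=0$. For arbitrary $\lambda$ it is known at $(\xi,q)=(1,1)$
\cite{CW18,CKKLLS} and at $(\xi,q)=(1,0)$ \cite{CKKLLS}. The paper \cite{CKKLLS}
also gives an explicit formula for $K_\lambda$, and extends the conjecture to
the minimal numerator of $K_{\lambda,\mu}$ when $q=1$ or one of
$\alpha,\beta,\gamma,\delta,q$ vanishes. It proves this extension at the same
two points. A related conjecture of Kim and Stanton \cite{KS}, on the case
$b=-a$, $d=-c$, was proved by Cho \cite{Cho} together with a multivariate
version.

To state our formula, we replace $\alpha,\gamma$ by two new variables
$\rho,\kappa$:
\begin{equation}\label{change}
\alpha=\rho\kappa,\qquad \gamma=\br\bk,\qquad\text{where}\quad
\br=1-\rho,\quad \bk=\kappa+q-1 .
\end{equation}
This parametrization is familiar in statistical mechanics, where $\rho$ is the
density of the left reservoir; see for instance \cite{Schutz}. For an integer
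$N\geq0$, which we suppress from the notation, set
\begin{gather*}
w_k=\kappa[k]+q^k,\qquad
f_k=(\beta+\xi\delta q^k)(\rho+\br q^{N-k}),\qquad
g_k=\kappa\beta+\bk\delta q^k,\\
h_k=\xi\alpha+\gamma q^{N-k},\qquad p_k=\xi\rho+\br q^{N-k}.
\end{gather*}

\begin{definition}
A \emph{colored Motzkin family} of shape $(\lambda_1,\dots,\lambda_m)$ consists
of $m$ lattice paths with up steps $(1,1)$, level steps $(1,0)$ and down steps
$(1,-1)$, in which every level step has color $0$, $1$ or $2$, such that:
\begin{itemize}
\item the $i$th path runs from $(m-1,\,m-i)$ to $(2m-1-i+\lambda_i,\,0)$ and
never goes below height $0$;
\item no two paths touch or cross;
\item in each stack, the steps of color $0$ lie below all the others.
\end{itemize}
Here a \emph{stack} is a maximal set of level steps starting at points
$(N,k),(N,k+1),\dots,(N,l)$.
\end{definition}

\begin{definition}\label{def:wt}
The \emph{weight} $\wt(\mathcal F)$ of a colored Motzkin family is the product
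of the weights of its steps. A step starting at $(N,k)$ has weight $1$ if it is
a down step, and weight
\[
u_k=[k+1]f_kp_k\,(w_kg_k+\kappa\bk q^k)
\]
if it is an up step. The weight of a level step depends on its own color and on
the step directly beneath it in its stack:
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{l|ccc}
\text{step beneath}&\text{color }0&\text{color }1&\text{color }2\\ \hline
\text{none, or color }0&[k]p_{k-1}g_{k-1}&f_kw_k&q^k\\
\text{color }1&&f_kw_k&q^k\\
\text{color }2&&h_{-1}f_k&q^kh_{k-1}+[k]p_{k-1}g_k
\end{array}
\]
A step of color $2$ at the top of its stack gets an extra factor $h_k$.
\end{definition}

Every vertex $(N,k)$ of a family satisfies $k\le N$, so no negative power of $q$
occurs. Our main result is the following.

\begin{theorem}\label{main}
For every partition $\lambda$,
\[
\tK_\lambda=\sum_{\mathcal F}\wt(\mathcal F),
\]
where the sum is over the colored Motzkin families of shape $\lambda$. In
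particular, $\tK_\lambda$ is a polynomial in
$\rho,\br,\kappa,\bk,\beta,\delta,\xi,q$ with nonnegative integer coefficients.
\end{theorem}

\begin{example}
For $\lambda=(2)$ there are two uncolored paths, and we get
\begin{align*}
Z_2={}&(\beta+\xi\delta+\xi\alpha+\gamma)
\bigl((\beta+\xi\delta)(\rho+q\br)+\xi\alpha+q\gamma\bigr)\\
&+(\beta+\xi\delta)(\xi\rho+\br)(\kappa\beta+\bk\delta+\kappa\bk).
\end{align*}
For $\lambda=(1,1)$ there is one uncolored family. It has a stack of two steps
at $N=1$, and
\[
\tK_{(1,1)}=f_0f_1w_1+qf_0h_1+h_{-1}f_1+(qh_0+p_0g_1)h_1 .
\]
For instance, the coefficient of $\beta^2$ is
$(\rho+q\br)(\kappa+q)=\alpha+q\gamma+q$.
\end{example}

All positive values of $\alpha,\gamma,q$ arise from positive values of
$\rho,\br,\kappa,\bk$. This gives Conjecture \ref{conj} in three of its six
variables at a time.

\begin{corollary}\label{cor:real}
Let $\lambda$ be any partition. For all real $\alpha,\gamma,q\ge0$, the
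polynomial $\tK_\lambda$ has nonnegative coefficients in $\beta,\delta,\xi$. For
all real $\beta,\delta,q\geq0$, it has nonnegative coefficients in
$\alpha,\gamma,\xi$.
\end{corollary}

We do not prove Conjecture \ref{conj} itself, since positivity in
$\rho,\br,\kappa,\bk,q$ is weaker than positivity in $\alpha,\gamma,q$. The second
half of the paper establishes it at the following specializations.

\begin{theorem}\label{special}
Let $\mu\subseteq\lambda$ be partitions with $m$ parts.
\begin{enumerate}
\item[(a)] If $q=1$, then
$(\alpha\beta-\gamma\delta)^{|\lambda|-|\mu|}K_{\lambda,\mu}
\in\NN[\alpha,\beta,\gamma,\delta,\xi]$.
\item[(b)] If $\alpha=1$ and $\gamma=0$, then
$\beta^{|\lambda|-|\mu|}K_{\lambda,\mu}\in\NN[\beta,\delta,\xi,q]$.
\item[(c)] If $\xi=0$, then $\tK_\lambda\in\NN[\alpha,\beta,\gamma,\delta,q]$.
\item[(d)] If $q=0$, then $(\alpha\beta-\gamma\delta)^{\chi}K_{\lambda,\mu}$ is a
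Laurent polynomial in $\alpha,\beta,\gamma,\delta,\xi$ with coefficients in
$\NN$. Here $\chi=1$ if $\lambda_m>0$ and exactly one part of $\mu$ is zero, and
$\chi=0$ otherwise.
\end{enumerate}
In particular, Conjecture \ref{conj} holds in each of these four cases.
\end{theorem}

A nonzero polynomial with nonnegative coefficients is not divisible by
$\alpha\beta-\gamma\delta$. So (a) and (d) settle the cases $q=1$ and $q=0$ of
the extended conjecture of \cite{CKKLLS}, which were known only for $\xi=1$.
Table \ref{table} compares the old and new results.

\begin{table}[h]
\centering
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{|l|l|l|l|}
\hline
$\lambda$ & Specialization & Nonnegative coefficients in & Reference\\
\hline\hline
one row & none & $\alpha,\beta,\gamma,\delta,\xi,q$ & \cite{CW11,CSSW,CMW}\\
one column & none & $\alpha,\beta,\gamma,\delta,\xi,q$ & \cite{CKK}\\
any & $\xi=1$, $q\in\{0,1\}$ & $\alpha,\beta,\gamma,\delta$ & \cite{CW18,CKKLLS}\\
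\hline
any & none & $\rho,\br,\kappa,\bk,\beta,\delta,\xi,q$ & Theorem \ref{main}\\
any & real $\alpha,\gamma,q\geq0$ & $\beta,\delta,\xi$ & Corollary \ref{cor:real}\\
any & $q\in\{0,1\}$ & $\alpha,\beta,\gamma,\delta,\xi$ & Theorem \ref{special}\\
any & $\xi=0$ & $\alpha,\beta,\gamma,\delta,q$ & Theorem \ref{special}\\
any & $\alpha=1$, $\gamma=0$ & $\beta,\delta,\xi,q$ & Theorem \ref{special}\\
\hline
\end{tabular}
\medskip
\caption{Positivity of $\tK_\lambda$.}\label{table}
\end{table}

Theorem \ref{main} and Corollary \ref{cor:real} are proved in Section
\ref{sec:formula}. Section \ref{sec:special} treats the specializations in
Theorem \ref{special}, and Section \ref{sec:open} collects some open problems.

\section{A combinatorial formula for Koornwinder moments}\label{sec:formula}

In this section we prove Theorem \ref{main}. The usual Motzkin paths, weighted
by the three-term recurrence of the $P_k$, carry denominators that cancel only
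in the sum. We work instead with a recurrence for the numerators, and the
resulting weights depend on the abscissa as well as on the height. The closest
precedents for this are the degree-dependent lattices of \cite{CKK} and the
parameter-shifting recurrence of \cite{Cho}. The passage from a recurrence to
minors is the method of production matrices; see \cite{PSZ}.

All parameters are generic unless we say otherwise.

\subsection{A recurrence for the numerators}

Let $\LL_{A,C}$ be the functional of Definition \ref{def:L} with $a,c$ replaced
by variables $A,C$. Put
\[
S(z)=(1+z)(\xi+z),\qquad
R(z)=\beta(1-bz)(1-dz)=(1+z)(\beta-\delta z)-(1-q)z,
\]
and define an operator on symmetric polynomials $F(A,C)$ by
\[
(\MM F)(A,C)=\frac{\alpha}{1-q}\cdot
\frac{S(C)R(A)F(qA,C)-S(A)R(C)F(A,qC)}{C-A}.
\]
Here $\alpha$ is a constant, independent of $A$ and $C$. Expanding the quotient
for $F=1$ gives
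\begin{equation}\label{M1}
\MM1=\frac{\alpha(\beta+\xi\delta)}{1-q}(1+A)(1+C)+\alpha(\xi-AC).
\end{equation}

\begin{lemma}\label{lem:rec}
Let $Y_n(A,C)=(\alpha\beta)^n(ACbd;q)_n\,\LL_{A,C}(x^n)$. Then $Y_0=1$ and
$Y_{n+1}=\MM Y_n$.
\end{lemma}

\begin{proof}
As in \cite[Section 3]{CSSW}, the Askey-Wilson integral gives
\[
(1-2a\cos\theta+a^2)\,\Delta(\theta;a,b,c,d)
=\frac{(1-ab)(1-ac)(1-ad)}{1-abcd}\,\Delta(\theta;qa,b,c,d).
\]
With the parameters $A/\sqrt\xi,\,b\sqrt\xi,\,C/\sqrt\xi,\,d\sqrt\xi$, the first
factor becomes $(S(A)-(1-q)Ax)/\xi$. Hence for every polynomial $F(x)$,
\begin{equation}\label{contig}
\beta(1-ACbd)\,\LL_{A,C}\bigl((S(A)-(1-q)Ax)F\bigr)
=(\xi-AC)R(A)\,\LL_{qA,C}(F).
\end{equation}
Multiply this by $S(C)$, and subtract the same identity with $A$ and $C$
exchanged. Since $CS(A)-AS(C)=(C-A)(\xi-AC)$, we obtain
\[
\beta(1-ACbd)\,\LL_{A,C}(xF)
=\frac{S(C)R(A)\LL_{qA,C}(F)-S(A)R(C)\LL_{A,qC}(F)}{(1-q)(C-A)}.
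\]
Now take $F=x^n$.
\end{proof}

For $0\le j\le N$, let $\ev_{N,j}$ denote evaluation at
$(A,C)=(aq^j,cq^{N-j})$, and let $U_N$ be the span of these $N+1$ functionals.

\begin{lemma}\label{lem:det}
For any $\ell_1,\dots,\ell_m\in U_{m-1}$,
\[
\det\bigl(\ell_j(Y_{\lambda_i+m-i})\bigr)_{i,j=1}^m
=\tK_\lambda\,\det\bigl(\ell_j(Y_{m-i})\bigr)_{i,j=1}^m .
\]
\end{lemma}

\begin{proof}
For any polynomials $F_1(x),\dots,F_m(x)$ of degree less than $m$, we have
\[
\det\bigl(\LL(x^{\lambda_i+m-i}F_j)\bigr)
=K_\lambda\det\bigl(\LL(x^{m-i}F_j)\bigr).
\]
Indeed, both sides are alternating and multilinear in the $F_j$, and for the
basis $F_j=P_{m-j}/\LL(P_{m-j}^2)$ this is the definition of $K_\lambda$.

Apply \eqref{contig} and its mirror image a total of $m-1$ times, and use
$\alpha\beta\,abcd=\gamma\delta$. We find polynomials $F_j$ of degree less than
$m$ such that
\[
\ell_j(Y_n)=\LL(x^nF_j)\prod_{r=0}^{n-1}(\alpha\beta-\gamma\delta q^{m-1+r})
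\qquad\text{for all }n.
\]
The ratio of these products for $n=\lambda_i+m-i$ and $n=m-i$ is the
contribution of row $i$ to $\tK_\lambda/K_\lambda$.
\end{proof}

\begin{definition}
A \emph{frame} is a family of functionals $\ell_{N,k}\in U_N$, for
$0\le k\le N$, together with matrices $M_N$, such that $\ell_{N,0}(1)=1$,
$\ell_{N,k}(1)=0$ for $k>0$, and
\[
\ell_{N,k}\circ\MM=\sum_{j=0}^{N+1}M_N(j,k)\,\ell_{N+1,j}.
\]
We require that $M_N(k-1,k)=1$, and that $M_N(j,k)=0$ for $j<k-1$.
\end{definition}

We write $[W]_{I,J}$ for the minor of $W$ with row set $I$ and column set $J$,
and we let $I_\lambda=\{\lambda_i+m-i:1\le i\le m\}$.

\begin{lemma}\label{lem:frame}
Given a frame, let $W_N(n,k)=\ell_{N,k}(Y_n)$. Then
\[
\tK_\lambda=[W_{m-1}]_{I_\lambda,\{0,\dots,m-1\}},
\]
and
\begin{equation}\label{CB}
[W_N]_{I,J}=
\begin{cases}
\sum_{J'}[W_{N+1}]_{I-1,J'}\,[M_N]_{J',J}&\text{if }0\notin I,\\
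[W_N]_{I\setminus\{0\},J\setminus\{0\}}&\text{if }0\in I\text{ and }0\in J,\\
0&\text{if }0\in I\text{ and }0\notin J.
\end{cases}
\end{equation}
Thus every minor of $W_N$ is a sum of products of minors of
$M_N,M_{N+1},\dots$.
\end{lemma}

\begin{proof}
Row $0$ of $W_N$ is $(1,0,\dots,0)$, and Lemma \ref{lem:rec} gives
$W_N(n+1,k)=\sum_jW_{N+1}(n,j)M_N(j,k)$. So \eqref{CB} follows from the
Cauchy-Binet formula. By induction on $n$, we also have $W_N(n,k)=0$ for $n<k$
and $W_N(k,k)=1$. The first assertion now follows from Lemma \ref{lem:det}.
\end{proof}

\subsection{A tridiagonal frame}

In the variables \eqref{change}, the first identity in \eqref{params} is solved
by
\[
a=-\bk/\kappa,\qquad c=\br/\rho .
\]

\begin{proposition}\label{prop:tri}
There is a frame in which each $M_N$ is tridiagonal, with
\[
M_N(k+1,k)=u_k,\qquad M_N(k,k)=v_k:=f_kw_k+[k]p_{k-1}g_{k-1}+q^kh_k .
\]
\end{proposition}

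\begin{proof}
Put $a_k=aq^k$ and $\eta_k=\beta+\xi\delta q^k$, and define
\[
\psi_k(A,C)=\prod_{j=0}^{k-1}\frac{(A-a_j)(C-a_j)}{-a_j},\qquad
\Psi_k=\psi_k\prod_{j=0}^{k-1}\frac{\alpha\eta_j}{1-q}.
\]
Fix $N$, and put $c_k=cq^{N-k}$, $\Pi=acq^N=a_kc_k$ and $T_k=a_k+c_k$. On the
hyperbola $AC=\Pi$, a symmetric polynomial $F$ becomes a polynomial in $T=A+C$,
and $\psi_k$ becomes $\prod_{j<k}(T-T_j)$. Let $\ell_{N,k}(F)$ be the
coefficient of $\Psi_k$ in this restriction of $F$. It is a multiple of the
divided difference at $T_0,\dots,T_k$, so $\ell_{N,k}\in U_N$ for $k\le N$.

The restriction of $\MM F$ to $AC=\Pi$ depends only on the restriction of $F$ to
$AC=q\Pi$. It therefore suffices to prove that, on $AC=\Pi$,
\begin{equation}\label{threeterm}
\MM\Psi_k=\Psi_{k+1}+v_k\Psi_k+u_{k-1}\Psi_{k-1},
\end{equation}
where the last term is absent for $k=0$.

Let $k\ge1$. We have $\psi_k(qA,C)=\psi_{k-1}(A,C)(1-qA/a)(C-a_{k-1})$. Write
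\[
s(z)=S(z)(z-a_{k-1})=\sum_{i=0}^3s_iz^i,\qquad
r(z)=R(z)(1-qz/a)=\sum_{i=0}^3r_iz^i .
\]
Then $\MM\psi_k=\frac{\alpha}{1-q}\psi_{k-1}H$, where
\[
H=\frac{s(C)r(A)-s(A)r(C)}{C-A}
=\sum_{i>j}(s_ir_j-s_jr_i)\,\Pi^j\,\frac{C^{i-j}-A^{i-j}}{C-A}.
\]
This is a quadratic polynomial in $T$. Its leading coefficient is
$s_3r_0-s_0r_3=\eta_k$, and its coefficient of $T$ is
\begin{align*}
H_1&=s_2r_0-s_0r_2+\Pi(s_3r_1-s_1r_3)\\
&=(1+\xi)(\beta+\delta q^k\Pi)-(\beta+\xi\delta)(a_{k-1}+q^kc_{k-1})
-(\beta-\delta-1+q)(\xi q^k-\Pi).
\end{align*}
Write $H=\eta_k(T-T_{k-1})(T-T_k)+H'(T-T_{k-1})+H''$, so that
$H'=H_1+\eta_k(T_{k-1}+T_k)$. Collecting the terms in $\beta$, the terms in
$\delta$, and the rest, we get
\[
H'=\eta_k(1+a_k)(1+c_k)+(1-q^k)(\xi+c_{k-1})(\beta-\delta a_{k-1})
+(1-q)(\xi q^k-\Pi).
\]
Evaluating $H$ at $(A,C)=(a_{k-1},c_{k-1})$, where $s(A)=0$, we get
\[
H''=(1-q^k)S(c_{k-1})R(a_{k-1}).
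\]
Thus
\[
\MM\Psi_k=\Psi_{k+1}+\frac{\alpha H'}{1-q}\Psi_k
+\frac{\alpha^2\eta_{k-1}H''}{(1-q)^2}\Psi_{k-1}.
\]
By \eqref{M1}, this also holds for $k=0$, with the same expression for $H'$ and
with $H''=0$. To obtain \eqref{threeterm}, substitute $\alpha=\rho\kappa$ and
\begin{gather*}
1+a_k=\frac{(1-q)w_k}{\kappa},\qquad \beta-\delta a_k=\frac{g_k}{\kappa},\qquad
R(a_k)=\frac{(1-q)(w_kg_k+\kappa\bk q^k)}{\kappa^2},\\
\eta_k(1+c_k)=\frac{f_k}{\rho},\qquad \xi+c_k=\frac{p_k}{\rho},\qquad
\alpha(\xi q^k-\Pi)=q^kh_k.\qedhere
\end{gather*}
\end{proof}

\subsection{The weight of a stack}

Proposition \ref{prop:tri} already gives a subtraction-free formula for a single
path. For several paths we must also remove the signs from the principal minors
of $M_N$, and this is the purpose of the colors.

\begin{lemma}\label{lem:stack}
For $0\le k\le l\le N$, the principal minor of $M_N$ on $\{k,\dots,l\}$ is the
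total weight of all colorings of the stack whose steps start at
$(N,k),\dots,(N,l)$.
\end{lemma}

\begin{proof}
Fix $l$ and call this minor $D_k$. With $D_{l+1}=1$ and $D_{l+2}=0$, we have
$D_k=v_kD_{k+1}-u_kD_{k+2}$ for $k\le l$. For $k\le l+1$, define
\begin{align*}
D'_k&=D_k-[k]p_{k-1}g_{k-1}D_{k+1},\\
D''_k&=h_{k-1}D_k-[k]\kappa\bk\,p_{k-1}f_{k-1}D_{k+1}.
\end{align*}
Then $(D_{l+1},D'_{l+1},D''_{l+1})=(1,1,h_l)$. We claim that for $k\le l$,
\begin{align}
D_k&=[k]p_{k-1}g_{k-1}D_{k+1}+f_kw_kD'_{k+1}+q^kD''_{k+1},\label{D0}\\
D'_k&=f_kw_kD'_{k+1}+q^kD''_{k+1},\label{D1}\\
D''_k&=h_{-1}f_kD'_{k+1}+\bigl(q^kh_{k-1}+[k]p_{k-1}g_k\bigr)D''_{k+1}.\label{D2}
\end{align}
Equations \eqref{D0} and \eqref{D1} restate the recurrence for $D_k$. For
\eqref{D2}, the key point is that
\[
\Gamma:=g_kh_k-\kappa\bk f_k=(\xi\kappa-\bk)(\alpha\beta-\gamma\delta q^N)
\]
does not depend on $k$. Using this at $k-1$ and at $k$, we find
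\[
D''_k=h_{k-1}D'_k+[k]p_{k-1}\Gamma D_{k+1},\qquad
\Gamma D_{k+1}=g_kD''_{k+1}-\kappa\bk f_kD'_{k+1}.
\]
Substitute the second identity and \eqref{D1} into the first. The coefficient of
$D''_{k+1}$ is then the one in \eqref{D2}. Since
$w_k=\bk[k]+1=\kappa[k]+q^k$, the coefficient of $f_kD'_{k+1}$ is
\begin{align*}
h_{k-1}w_k-[k]\kappa\bk p_{k-1}
&=\xi\alpha(w_k-\bk[k])+\gamma q^{N-k+1}(w_k-\kappa[k])\\
&=\xi\alpha+\gamma q^{N+1}=h_{-1}.
\end{align*}
This proves the claim.

The coefficients in \eqref{D0}--\eqref{D2} form the table in Definition
\ref{def:wt}. By descending induction on $k$, the quantities $D_k$, $D'_k$ and
$D''_k$ are the total weights of the colorings of the steps at heights
$k,\dots,l$, when the step beneath is absent or has color $0$, has color $1$,
and has color $2$, respectively.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $J=\{k_1<\dots<k_r\}$ and $J'=\{j_1<\dots<j_r\}$, and consider the submatrix
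of the tridiagonal matrix $M_N$ with rows $J'$ and columns $J$. If $j_i\ne k_i$,
it is block triangular with its $(i,i)$ entry as one of the diagonal blocks.
Hence $[M_N]_{J',J}$ vanishes unless $|j_i-k_i|\le1$ for all $i$. In that case
it is the product of the entries $M_N(j_i,k_i)$ with $j_i\neq k_i$, and of the
principal minors on the maximal intervals contained in $\{k_i:j_i=k_i\}$. By
Lemma \ref{lem:stack}, this is the total weight of all colorings of the steps
$(N,k_i)\to(N+1,j_i)$. These steps neither touch nor cross.

Now iterate \eqref{CB}, starting from $N=m-1$, $I=I_\lambda$ and
$J=\{0,\dots,m-1\}$. The first case advances all the remaining paths by one
step. The other two cases force the lowest path to be at height $0$, and end it
there. The path starting at height $m-i$ therefore ends after $\lambda_i+m-i$
steps, and we obtain each colored Motzkin family of shape $\lambda$ once, with
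its weight. Both sides of the resulting identity are polynomials in
$\rho,\kappa,\beta,\delta,\xi,q$, so it holds for all values of these variables.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:real}]
By continuity we may assume that $\alpha,\gamma>0$. As $\rho$ runs over $(0,1)$,
the function $\alpha/\rho-\gamma/(1-\rho)$ takes every real value. Choose $\rho$
so that it equals $1-q$. Then $\kappa=\alpha/\rho$ and $\bk=\gamma/\br$ are
positive and satisfy \eqref{change}, so Theorem \ref{main} gives the first
statement.

Exchanging $(a,c)$ with $(b,d)$ and inverting $\xi$ preserves the weight in
Definition \ref{def:L}, and replaces $x$ by $x/\xi$. Therefore
\[
\tK_\lambda(\xi;\alpha,\beta,\gamma,\delta;q)
=\xi^{|\lambda|}\tK_\lambda(1/\xi;\beta,\alpha,\delta,\gamma;q),
\]
and the second statement follows from the first.
\end{proof}

\section{Specializations of Koornwinder moments}\label{sec:special}

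In this section we prove Theorem \ref{special}. Parts (a) and (b) follow from
the weights found above. For (c) and (d) we use other bases, which are symmetric
in $a$ and $c$ and so avoid the change of variables \eqref{change}.

\subsection{Koornwinder moments when $q=1$, and when $\alpha=1$ and $\gamma=0$}

\begin{proof}[Proof of Theorem \ref{special}\,(a) and (b)]
If $q=1$, then $\kappa=\bk=\alpha+\gamma$. For all $j$ and $k$ we have
\begin{gather*}
w_k=1+k(\alpha+\gamma),\qquad f_k=\beta+\xi\delta,\qquad h_k=\xi\alpha+\gamma,\\
p_jg_k=(\xi\alpha+\gamma)(\beta+\delta),\qquad
\kappa\bk p_k=(\xi\alpha+\gamma)(\alpha+\gamma).
\end{gather*}
So every weight in Definition \ref{def:wt} lies in
$\NN[\alpha,\beta,\gamma,\delta,\xi]$. In case (b) we take $\rho=\kappa=1$. Then
$\br=0$ and $\bk=q$, and every weight lies in $\NN[\beta,\delta,\xi,q]$. By the
proof of Theorem \ref{main}, all minors of $M_N$ lie in the same semiring as the
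weights, and by Lemma \ref{lem:frame} so do all minors of $W_N$.

In both cases the weights do not depend on $N$, so neither does $W_N(n,k)$.
Since $\sigma_{n,k}=K_{(n-k,0^k)}$, we get
\[
W_N(n,k)=W_k(n,k)=\tK_{(n-k,0^k)}=(\alpha\beta-\gamma\delta)^{n-k}\sigma_{n,k}
\qquad(k\le n,\ k\le N).
\]
Hence
$(\alpha\beta-\gamma\delta)^{|\lambda|-|\mu|}K_{\lambda,\mu}
=[W_N]_{I_\lambda,I_\mu}$ for large $N$.
\end{proof}

\subsection{Koornwinder moments when $\xi=0$}

From here on we compute minors in the exterior algebra on polynomials in $z$. A
\emph{monomial wedge} is an element $z^{k_1}\wedge\dots\wedge z^{k_r}$ with
$0\le k_1<\dots<k_r$. Once a semiring of coefficients is fixed, we call an
element \emph{positive} if it is a combination of monomial wedges with
coefficients in that semiring. For a polynomial $y$, we write $y*\omega$ for the
result of multiplying every factor of $\omega$ by $y$. Two facts are immediate
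from the definition.
\begin{enumerate}
\item[(W1)] If $\omega$ is positive and $s$ lies in the semiring, then
$(1+sz)*\omega$ is positive.
\item[(W2)] If $\omega$ and $\omega'$ are positive, and no exponent in $\omega$
exceeds an exponent in $\omega'$, then $\omega\wedge\omega'$ is positive.
\end{enumerate}

The matrices that arise at $\xi=0$ are quadridiagonal. Total positivity for
matrices of this form was studied by Deb, Dyachenko, P\'etr\'eolle and Sokal
\cite[Theorem C.1]{DDPS}. We need the following termwise statement in order to
control some $q$-factorials. Let $\ord\varphi$ denote the least exponent in
$\varphi$.

\begin{lemma}\label{lem:wedge}
Let $y=1+sz$ and $y'=1+s'z$, and work over $\NN[s,s']$. Let
$0\le k_1<\dots<k_r$, and let each $\varphi_i$ be a polynomial in the list
\[
yy'z^{k_i-1},\qquad yz^{k_i},\qquad y'z^{k_i},\qquad yy'z^{k_i}.
\]
Then $\varphi_1\wedge\dots\wedge\varphi_r$ is positive. Moreover, every monomial
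wedge $z^{j_1}\wedge\dots\wedge z^{j_r}$ occurring in it satisfies
$j_i\ge\ord\varphi_i$.
\end{lemma}

\begin{proof}
The numbers $\ord\varphi_i$ weakly increase, which gives the last assertion. By
(W2) and induction on $r$, we may assume that $\ord\varphi_{i+1}<\deg\varphi_i$
for all $i$. If $\varphi_i$ is of one of the first three kinds, then it has
degree $k_i+1$, so $\varphi_{i+1}$ must be of the first kind. Thus at most one
$\varphi_i$ is of the second or third kind.

If there is none, we apply (W1) twice. Otherwise, say $\varphi_i=yz^{k_i}$. Our
wedge is then
\[
y*\bigl((y'*\omega)\wedge z^{k_i}\wedge(y'*\omega')\bigr),
\]
where $\omega$ and $\omega'$ are monomial wedges or zero. The exponents in
$\omega$ are at most $k_i-1$, and those in $\omega'$ are at least $k_i$. So the
wedge is positive by (W1) and (W2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{special}\,(c)]
The operator $\MM$ and the $Y_n$ are polynomial in $\xi$, so Lemmas
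\ref{lem:det} and \ref{lem:frame} remain valid at $\xi=0$. We construct a new
frame.

The polynomials $\phi_{N,j}(\tau)=(a\tau;q)_j(c\tau;q)_{N-j}$, for
$0\le j\le N$, form a basis of the polynomials of degree at most $N$, because
their values at the points $1/(aq^i)$ form an invertible triangular matrix. Let
$\iota_N$ be the linear map sending $\phi_{N,j}$ to $\ev_{N,j}$. Then
$\iota_N(\phi)(1)=\phi(0)$ and
$\iota_N(\phi)\circ\MM=\iota_{N+1}(X_N\phi)$, where $X_N$ multiplies
$\phi_{N,j}$ by
\[
\frac{\alpha}{1-q}\cdot\frac{S(C)R(A)(1-A\tau)-S(A)R(C)(1-C\tau)}{C-A},
\qquad (A,C)=(aq^j,cq^{N-j}).
\]
We now have $S(z)=z(1+z)$ and $\alpha AC=-\gamma q^N$, while
\[
(1+C)R(A)-(1+A)R(C)=(C-A)\bigl(\delta(1+A)(1+C)+1-q\bigr).
\]
Together with \eqref{M1}, this shows that the multiplier equals
\begin{equation}\label{mult}
(\alpha\beta+\gamma\delta q^N\tau)\frac{(1+A)(1+C)}{1-q}+\gamma q^N(1+\tau).
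\end{equation}
Next we have
\begin{align*}
\alpha\tau(1+A)(1+C)&=(1+\tau)(\alpha-\gamma q^N\tau)-\alpha(1-A\tau)(1-C\tau),\\
(1-A\tau)(1-C\tau)\phi_{N,j}(\tau)&=(1-a\tau)(1-c\tau)\phi_{N,j}(q\tau).
\end{align*}
By \eqref{params}, the linear map that multiplies each $\phi_{N,j}$ by
$\alpha(1+A)(1+C)/(1-q)$ therefore sends $\tau^k$ to
\[
(1+\tau)\bigl(\alpha[k]\tau^{k-1}+\gamma q^k[N-k]\tau^k\bigr)+q^k\tau^k .
\]
Put $\tau=\alpha\beta z$, $y=1+\alpha\beta z$ and $y'=1+\gamma\delta q^Nz$. Then
\eqref{mult} gives
\begin{equation}\label{quad}
X_Nz^k=[k]\,yy'z^{k-1}+\gamma q^N\,yz^k+\beta q^k\,y'z^k
+\beta\gamma q^k[N-k]\,yy'z^k .
\end{equation}

It follows that $\ell_{N,k}=\iota_N(z^k/[k]!)$ is a frame, with $M_N$ the matrix
of $X_N$ in the basis $z^k/[k]!$. Its minor with rows $j_1<\dots<j_r$ and
columns $k_1<\dots<k_r$ is $\prod_i[j_i]!/[k_i]!$ times the coefficient of
$z^{j_1}\wedge\dots\wedge z^{j_r}$ in $\bigwedge_iX_Nz^{k_i}$. Expand this wedge
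using \eqref{quad}, and apply Lemma \ref{lem:wedge} to each term. In a term that
contributes, either $j_i\ge k_i$, or $j_i=k_i-1$ and the term carries the factor
$[k_i]$. So all the denominators cancel, and the minor lies in
$\NN[\alpha,\beta,\gamma,\delta,q]$. We conclude by Lemma \ref{lem:frame}.
\end{proof}

\subsection{Koornwinder moments when $q=0$}

Here the transfer matrix has entries with negative coefficients, and we deal
with them by enlarging the cone of positive wedges. Put
\[
\alpha'=\frac1\alpha,\quad \beta'=\frac\xi\beta,\quad
\gamma'=\frac\gamma\alpha,\quad \delta'=\frac{\xi\delta}\beta,\quad
\epsilon=\frac{\gamma\delta}{\alpha\beta},\qquad y=1+z,\quad y'=1+\xi z .
\]
Our semiring is $\mathcal S=\NN[\alpha',\beta',\gamma',\delta',\xi^{\pm1}]$,
which contains $\epsilon=\gamma'\delta'/\xi$. By \eqref{params},
\[
(1-az)(1-cz)=y-z(\alpha'+\gamma'y),\qquad
r:=(1-\xi bz)(1-\xi dz)=y'-z(\beta'+\delta'y').
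\]
Let $Q(z)=\sum_{j=0}^4Q_jz^j$ be the product of these two quadratics.

At $q=0$, the weight in Definition \ref{def:L} is proportional to
$\sin^2\theta/|Q(e^{\ii\theta}/\sqrt\xi)|^2$. The Bernstein-Szeg\H{o} theorem
\cite[Theorem 2.6]{Szego} states that its monic orthogonal polynomials are
\[
P_n=\sum_{j=0}^4Q_jV_{n-j}\quad(n\ge2),\qquad\text{where }
V_n=\xi^{n/2}\frac{\sin(n+1)\theta}{\sin\theta}.
\]
We have $\sum_{n\ge0}V_nz^n=1/(yy'-xz)$, $V_{-1}=0$ and $V_{-2}=-1/\xi$. Define
monic polynomials $B_n(x)$ by
\[
\sum_{n\ge0}B_n(x)z^n=\frac{Q(z)}{yy'-xz}.
\]
Then $P_n=B_n$ for $n\ge3$, $P_2=B_2-\gamma'\delta'$, and $P_1=B_1-\LL(B_1)$.

We identify a polynomial $\varphi=\sum\varphi_kz^k$ with the functional
$B_k\mapsto\varphi_k$, whose value on the constant $1$ is $\varphi_0$. The
functional $x^n\mapsto\sigma_{n,k}$ is then $z^k$ if $k\ge1$, and for $k=0$ it is
\[
\LL=1+\LL(B_1)z+\gamma'\delta'z^2 .
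\]
The generating function shows that the transpose of multiplication by $x$ is
$X\varphi=(yy'\varphi-\varphi_0Q)/z$. In particular $X(z\varphi)=yy'\varphi$, and
\begin{equation}\label{X0}
X1=\beta'y+\delta'yy'+\alpha'r+\gamma'yr,\qquad
Xr=\alpha'r+(\xi+\gamma')yr .
\end{equation}
We let $X$ act on a wedge by acting on each factor.

Let $\CC$ be the $\mathcal S$-span of the monomial wedges and of the elements
$z^kr\wedge\omega$, where $k\geq0$ and $\omega$ is a (possibly empty) monomial
wedge whose exponents all exceed $k$.

\begin{lemma}\label{lem:cone}
The cone $\CC$ has the following properties.
\begin{enumerate}
\item[(i)] $y*\CC\subseteq\CC$ and $y'*\CC\subseteq\CC$.
\item[(ii)] $r\wedge(y'*\omega)\in\CC$ for every positive $\omega$.
\item[(iii)] $X\CC\subseteq\CC$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By (W1) we need only consider $z^kr\wedge\omega$. The constant term of $r$
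is $1$ and its coefficient of $z^2$ is $-\xi\delta'$, so
\[
z^kr\wedge z^{k+1}=z^k\wedge z^{k+1}+\xi\delta'\,z^{k+1}\wedge z^{k+2}.
\]
Thus if $\omega$ begins with $z^{k+1}$, the element is already positive.
Otherwise all exponents in $\omega$ exceed $k+1$. In that case
$(z^kr+sz^{k+1}r)\wedge((1+sz)*\omega)$ lies in $\CC$ for every
$s\in\mathcal S$.

(ii) We may take $\omega$ to be a monomial wedge. The claim is clear unless
$\omega$ begins with $1$. In that case the element is positive by (W1) and (W2),
because
\[
r\wedge y'=\beta'\,(1\wedge z)+\delta'\,y'*(1\wedge z).
\]

(iii) If all factors of a generator are divisible by $z$, then dividing them by
$z$ gives another generator, and we apply (i). The remaining generators are
$1\wedge(z*\omega)$ and $r\wedge(z*\omega)$, with $\omega$ a monomial wedge. By
\eqref{X0}, their images are $\mathcal S$-combinations of
\[
y*\bigl(1\wedge(y'*\omega)\bigr),\quad yy'*(1\wedge\omega),\quad
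r\wedge\bigl(y'*(y*\omega)\bigr),\quad y*\bigl(r\wedge(y'*\omega)\bigr).
\]
The first two are positive, and the last two lie in $\CC$ by (i) and (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{special}\,(d)]
For $I=\{n_1<\dots<n_m\}$ and $\Omega=\varphi^{(1)}\wedge\dots\wedge\varphi^{(m)}$,
let $\langle I,\Omega\rangle$ be the determinant of the values of the
functionals $\varphi^{(j)}$ on the powers $x^{n_i}$. If $0\notin I$, then
$\langle I,\Omega\rangle=\langle I-1,X\Omega\rangle$. If $0\in I$ and $\Omega$ is
a generator of $\CC$, then $\langle I,\Omega\rangle$ is either $0$ or the pairing
of $I\setminus\{0\}$ with a monomial wedge. By Lemma \ref{lem:cone} and
induction, $\langle I,\Omega\rangle\in\mathcal S$ for all $\Omega\in\CC$.

Now let $I=I_\lambda$ and $J=I_\mu$. If $0\notin J$, then $K_{\lambda,\mu}$ is a
pairing with a monomial wedge. The same is true if $0\in I\cap J$, after we
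expand along row $0$. In both cases $K_{\lambda,\mu}\in\mathcal S$.

It remains to treat $0\in J$ and $0\notin I$. Then
\[
K_{\lambda,\mu}=\bigl\langle I-1,\;X\LL\wedge(yy'*\omega)\bigr\rangle,
\qquad \omega=\bigwedge_{k\in J\setminus\{0\}}z^{k-1}.
\]
By \eqref{X0}, there is a constant $\nu$ such that
\[
X\LL=\alpha'r+\beta'y(1-\gamma'z)+\nu yy'.
\]

Suppose first that $1\in J$, so that $\omega$ begins with $1$. Then the term
$\nu yy'$ contributes nothing. The term $\alpha'r$ contributes an element of
$\CC$, by Lemma \ref{lem:cone}(ii). The middle term contributes a positive
element, since $(1-\gamma'z)\wedge y'=(\xi+\gamma')(1\wedge z)$. So
$K_{\lambda,\mu}\in\mathcal S$.

Finally suppose that $1\notin J$, which is the case $\chi=1$. The constant term
of $X\LL$ is
\[
\alpha'+\beta'+\nu=\LL(x)
=\frac{\xi\alpha+\beta+\gamma+\xi\delta}{\alpha\beta-\gamma\delta},
\]
so $(1-\epsilon)\nu=\alpha'(\delta'+\epsilon)+\beta'(\gamma'/\xi+\epsilon)$. This
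gives
\[
(1-\epsilon)X\LL
=\alpha'\bigl(r+\delta'yy'+\epsilon\beta'z+\epsilon(1+\delta')zy'\bigr)
+\beta'(1+\gamma'/\xi)(1+\xi\epsilon z)\,y,
\]
which is an $\mathcal S$-combination of $r$, $yy'$, $z$, $zy'$, $y$ and $zy$. All
exponents in $\omega$ are now at least $1$. So $r\wedge(yy'*\omega)$ lies in
$\CC$, and the wedges of the other five polynomials with $yy'*\omega$ are
positive by (W1) and (W2). Hence $(1-\epsilon)K_{\lambda,\mu}\in\mathcal S$.
\end{proof}

\section{Open problems}\label{sec:open}

\begin{problem}
Eliminate the change of variables \eqref{change} from Theorem \ref{main}, and so
prove Conjecture \ref{conj}. The difficulty is already present when
$\gamma=\delta=0$. There one can take $\rho=1$, and the only obstruction is the
factor $\bk=\alpha+q-1$ in the weight of an up step. Is there an analogue of the
cone $\CC$ for general $q$?
\end{problem}

\begin{problem}
For one-row partitions, find a combinatorial explanation of the equality between
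the sum in Theorem \ref{main} and the sums over staircase tableaux and rhombic
staircase tableaux in \cite{CSSW,CMW}.
\end{problem}

\begin{problem}
Find a version of Theorem \ref{main} for the Koornwinder density with $t\ne q$.
\end{problem}

\end{document}
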